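# A short proof of the universal limit theorems for monochromatic edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Color the vertices of a simple graph with $m$ edges independently and uniformly with $c$ colors, and let $N$ count the monochromatic edges. We show by one variance computation that
$$\Big|\mathbb E z^N-\Big(1+\frac{z-1}{c}\Big)^m\Big|\le \frac{m\,|1-z|^2}{c^{3/2}}\qquad(|z|=1).$$
The universal Poisson and normal limit theorems of Bhattacharya, Diaconis and Mukherjee, including their versions for random graphs, follow from two choices of $z$. The proof uses no subgraph counts, no Stein's method and no martingale limit theorem. The same computation also gives normality under their four-cycle condition when $c$ is fixed.

## 1. Introduction

Let $G$ be a simple graph on $\{1,\dots,n\}$ with $m$ edges and $Q$ four-cycles. Let $Y_1,\dots,Y_n$ be independent uniform colors in $\{1,\dots,c\}$, where $c\ge2$. Put
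$$N=\sum_{uv\in E(G)}\mathbf 1\{Y_u=Y_v\},\qquad p=\frac1c,\qquad q=1-p,\qquad \lambda=\frac mc .$$
For a sequence of graphs we add a subscript $n$. Ratios are set to $0$ when $m=0$.

**Theorem 1** (Bhattacharya, Diaconis and Mukherjee [BDM, Theorems 1.1–1.3]). *Let $G_n$ be arbitrary random simple graphs, independent of the colors.*

**(a)** *If $c_n\to\infty$ and $\lambda_n\to Z$ in distribution, then $N_n$ converges in distribution to the Poisson mixture with masses $\mathbb E[e^{-Z}Z^k/k!]$. In particular, $N_n\to0$ in probability if $\lambda_n\to0$ in probability.*

**(b)** *If $c_n\to\infty$ and $\lambda_n\to\infty$ in probability, then $(N_n-\lambda_n)/\sqrt{\lambda_n}\to\mathcal N(0,1)$ in distribution. In particular, $N_n\to\infty$ in probability.*

**(c)** *Let $c$ be fixed and $m_n\to\infty$ in probability. Then $(N_n-\lambda_n)/\sqrt{\lambda_n}\to\mathcal N(0,1-1/c)$ in distribution if and only if $Q_n/m_n^2\to0$ in probability.*

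Parts (a) and (b) are the *universal* limit theorems: they assume nothing about the structure of the graphs.

### Previous proofs

The proof in [BDM] is by the method of moments. It uses extremal bounds on subgraph counts, including Alon's theorem, and a lemma that passes from conditional moments to unconditional limits. The shortest other proofs I know are the following.

- Barbour, Holst and Janson [BHJ, Theorem 5.G] had already used the Stein–Chen method to show $d_{TV}(N,\mathrm{Poisson}(\lambda))\le\sqrt{8m}/c$. This gives (a), but gives (b) only when $m=o(c^2)$.
- Fang [F] proved (b) by Stein's method, with a Wasserstein bound. He uses the inequality $\sum_{uv\in E}\min(\deg u,\deg v)\le\sqrt2\,m^{3/2}$ and the extremal bound on the number of triangles.
- Bhattacharya, Fang and Yan [BFY, Section 2] proved (b) and the "if" part of (c), with a Kolmogorov bound. They order the vertices by degree and apply the Heyde–Brown martingale central limit theorem. Its error terms are controlled by fourth-order moment expansions, the same degree inequality and, for (b), the bound $Q=O(m^2)$.

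Further proofs of normality use exchangeable pairs [SZ] or Malliavin calculus on product spaces [D]. The recent paper [A+] treats biased two-colorings and reproves the uniform case $c=2$. Several of these works give rates in strong metrics. Such rates are not part of Theorem 1, and I do not claim to recover them.

### What is new

The contribution is the following inequality and its proof. To my knowledge both are new.

**Theorem 2.** *For every simple graph, every $c\ge2$ and every complex $z$ with $|z|=1$,*
$$\big|\mathbb Ez^N-(q+pz)^m\big|\le \frac{m\,|1-z|^2}{c^{3/2}}.$$

Section 2 contains the entire proof of Theorem 2 and of both universal limit theorems. The only limit theorem for distributions that it uses is Lévy's continuity theorem.

We expose one vertex at a time, as in [dJ, BFY], and telescope conditional characteristic functions, which is classical. The new step is to compare each increment with a *binomial* variable instead of a normal or Poisson one. The mean square error can then be computed exactly, and its square root is at most linear in the number of edges added. The errors therefore sum to a multiple of $m$ in any vertex order, and no inequality about graphs is needed.

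Section 3 proves (c), again from first principles. For completeness, an appendix treats the remaining limit theorem for monochromatic edges in [BDM], on dense graphs, by a standard argument.

We write $\|X\|_r=(\mathbb E|X|^r)^{1/r}$.

## 2. The universal limit theorems

### Proof of Theorem 2

Put
$$\beta=q+pz,\qquad x=p|1-z|^2\in[0,2],\qquad \varepsilon=x\sqrt p=\frac{|1-z|^2}{c^{3/2}}.$$
Since $|1-z|^2=2-z-\bar z$, we have $|\beta|^2=1-qx$. For a uniform color $Y$ and fixed colors $a,b$,
$$\mathbb E z^{\mathbf 1\{Y=a\}}=\beta,\qquad 
\mathbb E\big[z^{\mathbf 1\{Y=a\}}\,\bar z^{\mathbf 1\{Y=b\}}\big]=\begin{cases}1,&a=b,\\ 1-x,&a\ne b.\end{cases}\tag{1}$$

Let $B_k$ be the set of neighbors $u<k$ of vertex $k$, and let $d_k=|B_k|$, so that $\sum_k d_k=m$. Let $X_k$ count the $u\in B_k$ with $Y_u=Y_k$. Put $S_k=X_1+\dots+X_k$, so that $S_0=0$ and $S_n=N$. Averaging over the color of $k$ gives
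$$F_k:=\mathbb E\big[z^{X_k}\mid Y_1,\dots,Y_{k-1}\big]=\frac1c\sum_{a=1}^c\ \prod_{u\in B_k}z^{\mathbf 1\{Y_u=a\}}.\tag{2}$$
By (1) and independence, $\mathbb EF_k=\beta^{d_k}$ and $\mathbb E|F_k|^2=p+q(1-x)^{d_k}$. Hence
$$\mathbb E|F_k-\beta^{d_k}|^2=v(d_k),\qquad\text{where}\quad v(d)=p+q(1-x)^d-(1-qx)^d .$$

Let $\zeta\in[-1,1]$ equal $1$ with probability $p$ and $1-x$ with probability $q$. Then $v(d)=\mathbb E\zeta^d-(\mathbb E\zeta)^d$. The second derivative of $s\mapsto s^d$ is at most $d(d-1)$ on $[-1,1]$, so Taylor's formula at $\mathbb E\zeta$ gives
$$v(d)\le\binom d2\operatorname{Var}\zeta=\binom d2pq\,x^2\le\binom d2\varepsilon^2.\tag{3}$$

Since $S_{k-1}$ is determined by $Y_1,\dots,Y_{k-1}$,
$$\big|\mathbb Ez^{S_k}-\beta^{d_k}\,\mathbb Ez^{S_{k-1}}\big|=\big|\mathbb E\big[z^{S_{k-1}}(F_k-\beta^{d_k})\big]\big|\le\sqrt{v(d_k)}\le d_k\varepsilon .$$
As $|\beta|\le1$, induction gives $|\mathbb Ez^{S_k}-\beta^{d_1+\dots+d_k}|\le(d_1+\dots+d_k)\varepsilon$. Take $k=n$. ∎

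### Proof of Theorem 1(a) and (b)

The number $w=p(z-1)$ has $\operatorname{Re}w\le0$, so
$$|\beta^m-e^{mw}|\le m\,|1+w-e^w|\le m|w|^2/2 .$$
Combining this with Theorem 2, applied conditionally on the graph, gives
$$\Big|\mathbb E[z^{N_n}\mid G_n]-e^{\lambda_n(z-1)}\Big|\le\frac{2\lambda_n|1-z|^2}{\sqrt{c_n}}.\tag{4}$$
Here $z$ may depend on $G_n$. Fix $t\in\mathbb R$.

**(a)** Take $z=e^{it}$. The left side of (4) is at most $2$, and it tends to $0$ in probability because $(\lambda_n)$ is tight. Therefore
$$\mathbb Ee^{itN_n}=\mathbb Ee^{\lambda_n(e^{it}-1)}+o(1)\longrightarrow\mathbb Ee^{Z(e^{it}-1)}.$$
This is the characteristic function of the Poisson mixture.

**(b)** On the event $\lambda_n>0$, take $z=e^{it/\sqrt{\lambda_n}}$. The right side of (4) is at most $2t^2/\sqrt{c_n}$, so
$$\mathbb E\Big[e^{it(N_n-\lambda_n)/\sqrt{\lambda_n}}\,\Big|\,G_n\Big]=\exp\Big(\lambda_n\big(e^{it/\sqrt{\lambda_n}}-1\big)-it\sqrt{\lambda_n}\Big)+o(1).$$
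This tends to $e^{-t^2/2}$ in probability. Take expectations, using bounded convergence.

In both cases Lévy's continuity theorem finishes the proof. ∎

## 3. A fixed number of colors

Put $T=(N-pm)/\sqrt m$. Part (c) says that $T_n\to\mathcal N(0,pq)$ if and only if $Q_n/m_n^2\to0$ in probability.

### Sufficiency

We keep the notation of Section 2 and use cancellation between the errors $F_k-\beta^{d_k}$. Fix $t\in\mathbb R$ and a graph with $m\ge\max(1,t^2)$. Take $z=e^{it/\sqrt m}$. We claim that
$$|\mathbb Ez^N-\beta^m|=O(\delta),\qquad\text{where}\quad\delta^2=\frac Q{m^2}+\frac1{\sqrt m}.\tag{5}$$
Implied constants in this subsection depend only on $t$.

We have $\varepsilon=O(1/m)$ and $|\beta|^{2m}\ge(1-t^2/(4m))^m\ge e^{-t^2/2}$. Thus $|\beta|^{-j}=O(1)$ for $0\le j\le2m$.

As in [BFY], label the vertices in order of nonincreasing degree. Each of the $d_k$ vertices in $B_k$ then has degree at least $d_k$, so $d_k^2\le2m$. Define
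$$\Delta_k=\frac{F_k}{\beta^{d_k}}-1,\qquad R_k=\Delta_1+\dots+\Delta_k,\qquad M_k=\frac{z^{S_k}}{\beta^{d_1+\dots+d_k}},$$
with $R_0=0$ and $M_0=1$. Then $|M_k|=O(1)$, and (3) gives $\sum_k\|\Delta_k\|_2=O(m\varepsilon)=O(1)$.

Let $r=r_{jk}=|B_j\cap B_k|$. By (1) and (2),
$$\mathbb E[F_j\overline{F_k}]=\beta^{d_j-r}\,\bar\beta^{\,d_k-r}\big(p+q(1-x)^r\big).$$
Hence, by (3),
$$\mathbb E[\Delta_j\overline{\Delta_k}]=\frac{v(r)}{|\beta|^{2r}}\le O(m^{-2})\binom{r}2 .$$
Two distinct vertices and two of their common neighbors form a four-cycle, so $\sum_{j\ne k}\binom{r_{jk}}2\le4Q$. The diagonal terms satisfy $\sum_k\binom{d_k}2\le m^{3/2}$, because $d_k\le\sqrt{2m}$. Therefore
$$\max_k\|R_k\|_2=O(\delta).$$

Now sum by parts. Given $Y_1,\dots,Y_{k-1}$, the value of $R_k$ is known, and $M_k$ has mean $M_{k-1}(1+\Delta_k)$. Since $(1+\Delta_k)(1-R_k)=1-R_{k-1}-\Delta_kR_k$, we get
$$\mathbb E[M_k(1-R_k)]=\mathbb E[M_{k-1}(1-R_{k-1})]-\mathbb E[M_{k-1}\Delta_kR_k].$$
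Summing over $k$ and applying Cauchy–Schwarz,
$$\mathbb EM_n-1=\mathbb E[M_nR_n]-\sum_k\mathbb E[M_{k-1}\Delta_kR_k]=O(\delta)\Big(1+\sum_k\|\Delta_k\|_2\Big)=O(\delta).$$
Multiplying by $\beta^m$ proves (5).

By Taylor expansion, $e^{-itp\sqrt m}\beta^m\to e^{-pqt^2/2}$ as $m\to\infty$. If $Q_n/m_n^2\to0$ in probability, then (5) shows that $\mathbb E[e^{itT_n}\mid G_n]\to e^{-pqt^2/2}$ in probability. Bounded convergence and the continuity theorem finish the proof. ∎

### Necessity

As in [BDM], we use the fourth moment and uniform integrability. A direct sixth-moment bound replaces their use of Alon's theorem. First fix a graph with $m\ge1$.

*The fourth moment.* Put $\eta_{uv}=\mathbf 1\{Y_u=Y_v\}-p$ and expand $(\sum_e\eta_e)^4$. A product has mean zero if some vertex occurs in exactly one factor. The product around a cycle of length $\ell$ has mean
$$c^{-\ell}\operatorname{tr}\big[(I-pJ)^\ell\big]=p^{\ell-1}q,$$
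where $J$ is the $c\times c$ all-ones matrix. Also $\eta_e^2=(1-2p)\eta_e+pq$. The products that remain are:

- one edge taken four times, with nonnegative mean;
- two edges taken twice each, with mean $p^2q^2$;
- a triangle with one edge doubled, with mean $(1-2p)p^2q\ge0$;
- a four-cycle, with mean $p^3q$.

Consequently
$$\mathbb ET^4\ge3p^2q^2\Big(1-\frac1m\Big)+24p^3q\,\frac Q{m^2}.\tag{6}$$

*The sixth moment.* We use an elementary case of Burkholder's inequality. Let $U,V$ be real with $\mathbb E[V\mid U]=0$, and put $a=\|U\|_6$, $b=\|V\|_6$. Then $\mathbb E[U^5V]=0$. Hölder's inequality and $2ab\le a^2+b^2$ give
$$\mathbb E(U+V)^6\le(a+b)^6-6a^5b\le a^6+25a^4b^2+28a^2b^4+4b^6\le(a^2+9b^2)^3.$$
That is, $\|U+V\|_6^2\le\|U\|_6^2+9\|V\|_6^2$.

The variable $X_k-pd_k$ has mean zero given $Y_1,\dots,Y_{k-1}$. Given $Y_k$ instead, it is a sum of $d_k$ independent centered variables bounded by $1$. Only terms with at most three distinct indices contribute to its sixth moment, which is therefore at most $3^6d_k^3$. By induction,
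$$\|N-pm\|_6^2\le9\sum_k\|X_k-pd_k\|_6^2\le81m .$$
Thus $\|T\|_6\le9$ for every graph, and hence also for random graphs.

*Conclusion.* The variables $T_n^4$ are uniformly integrable. If $T_n\to\mathcal N(0,pq)$, it follows that $\mathbb ET_n^4\to3p^2q^2$. Averaging (6) over $G_n$ and using $m_n\to\infty$ in probability gives $\mathbb E[Q_n/m_n^2]\to0$. This completes the proof of Theorem 1. ∎

## Appendix. Dense graphs

Nothing above depends on this appendix. Its method is Lindeberg replacement for quadratic forms, as in [R], and I claim no novelty for it.

Fix $c$. Suppose that $G_n$ has $n$ vertices and that its homomorphism densities $t(F,G_n)$ converge jointly in distribution to those of a possibly random graphon $W$. Let $\mu_i$ be the eigenvalues of $W$. We use the standard identities $\sum_i\mu_i^2=\int W^2$ and $\sum_i\mu_i^k=t(C_k,W)$ for $k\ge3$ [L, Section 7.5].

**Proposition 3.** *Let $\xi_i\sim\chi^2_{c-1}-(c-1)$ and $\gamma\sim\mathcal N(0,1)$ be independent of each other and of $W$. Then, in distribution,*
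$$\frac{N_n-pm_n}{n}\longrightarrow\frac1{2c}\Big(\sum_i\mu_i\xi_i+\gamma\sqrt{2(c-1)\textstyle\int W(1-W)}\Big).$$
*If $\int W>0$ almost surely, one may replace $n$ by $\sqrt{2m_n}$ and divide the limit by $(\int W)^{1/2}$.*

For $\{0,1\}$-valued $W$ this is [BDM, Theorem 1.4]. For other $W$, the statement in the arXiv version I used needs the correction shown here, because $2m_n/n^2$ tends to $\int W$ and not to $\int W^2$. Such Gaussian components are known; see [BDMM] for quadratic forms, which include the case $c=2$.

*Proof.* By Skorokhod's representation of the densities and conditioning, we may assume that the graphs are deterministic. Put $V_u=(\mathbf 1\{Y_u=a\}-p)_{a\le c}$. Then
$$N-pm=\sum_{uv\in E}\langle V_u,V_v\rangle,$$
and the covariance matrix of $V_u$ is $p$ times a projection of rank $c-1$.

Replace the $V_u$ one at a time by independent centered Gaussian vectors with the same covariance. At each step the sum divided by $n$ is affine in the vector being replaced. Its coefficient vector is independent of that vector and has third absolute moment $O_c(n^{-3/2})$. By second-order Taylor expansion, the characteristic function at $t$ changes by $O_{c,t}(n^{-1/2})$ in total.

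Let $\theta_i$ be the adjacency eigenvalues divided by $n$, so that $\sum_i\theta_i=0$. After diagonalization, the normalized Gaussian form has the law of $H_n=\frac1{2c}\sum_i\theta_i\xi_i$. For $|s|<1$,
$$\log\mathbb Ee^{csH_n}=\frac{c-1}2\sum_{k\ge2}\frac{s^k}k\sum_i\theta_i^k .$$
For $k\ge3$ the inner sum is $t(C_k,G_n)$, which tends to $\sum_i\mu_i^k$. For $k=2$ it is $2m_n/n^2$, which tends to $\int W=\sum_i\mu_i^2+\int W(1-W)$. All the inner sums lie in $[0,1]$. By dominated convergence, the moment generating functions converge near $0$ to that of the stated limit. The last assertion follows from $2m_n/n^2\to\int W$. ∎
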